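\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Main Theorem}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\title[A lower bound for $K_XL^{n-1}$]{A lower bound for $K_XL^{n-1}$ of quasi-polarized manifolds of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

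\begin{document}

\begin{abstract}
Let $L$ be a nef and big divisor on a complex projective manifold $X$ of dimension $n$ with $\kappa(X)\ge0$. Fukuma conjectured that $K_XL^{n-1}\ge 2(q(X)-n)$. We prove this in every dimension when $L^n\ge8$, with no hypothesis on the sections of $L$. Fujita's inequality $g(L)\ge q(X)$ follows for the same pairs. For all values of $L^n$ we prove that $K_XL^{n-1}\ge (q(X)-n)/e$.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-polarized manifold $(X,L)$ consists of a smooth complex projective variety $X$ of dimension $n\ge2$ and a nef and big Cartier divisor $L$. We write $q(X)=h^1(\mathcal O_X)$ for the irregularity and
\[
g(L)=1+\tfrac12\bigl(K_X+(n-1)L\bigr)L^{n-1}
\]
for the sectional genus. This paper concerns the following two conjectures.

\begin{conjA}[Fukuma {\cite[Conjectures 1$'$ and 6.2]{Fk1}}]
If $\kappa(X)\ge0$, then $K_XL^{n-1}\ge2(q(X)-n)$.
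\end{conjA}

\begin{conjB}[Fujita \cite{Fj}]
$g(L)\ge q(X)$.
\end{conjB}

In \cite{Fk1}, Fukuma proved Conjecture A for $\kappa(X)=0,1$ in all dimensions. His results for varieties of general type concern surfaces. They cover the case $h^0(L)\ge2$, where he obtained $K_XL\ge 2q(X)-2$, and part of the case $h^0(L)=1$. Conjecture B holds for surfaces with $h^0(L)>0$ and for threefolds with $h^0(L)\ge2$ (see \cite{Fk2}). Further inequalities for curves on irregular surfaces were found by Mendes Lopes, Pardini and Pirola \cite{MPP}. For varieties of general type with $n\ge3$, we know of no earlier lower bound for $K_XL^{n-1}$ that is linear in $q(X)$ and holds for arbitrary $L$.

Our results require no sections. They also need only that $K_X$ is pseudoeffective, which is the case when $\kappa(X)\ge0$.

\begin{main}
Let $(X,L)$ be a quasi-polarized manifold of dimension $n$ with $K_X$ pseudoeffective. If $L^n\ge8$, then
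\[
K_XL^{n-1}\ge2(q(X)-n).
\]
In particular $g(L)\ge q(X)+3(n-1)$.
\end{main}

(See Theorem \ref{eight}.) The coefficient $2$ cannot be increased, however large $L^n$ is (Remark \ref{sharp}). In the next statement $e=2.718\ldots$

\begin{main}
Every quasi-polarized manifold of dimension $n$ with $K_X$ pseudoeffective satisfies
\[
K_XL^{n-1}\ge\min\{1,\,L^n/e\}\,(q(X)-n).
\]
\end{main}

(See Theorem \ref{general}, which is more precise.) In low dimension the number $8$ can be lowered.

\begin{main}
Conjecture A holds if $n=3$ and $L^3\ge5$. It also holds if $n=2$ and either $L^2\ge2$ or $h^0(L)>0$.
\end{main}

(See Theorem \ref{low}.) We do not prove Conjecture A in full. The cases left open have $X$ of general type and $L^n\le7$.

The proof has two parts. In \S\S2 and 3 we bound the mean vanishing order of the sections of $kL$ along any valuation centred at a very general point. In \S\S4 and 5 we twist $kL$ by an element of $\Pic^0(X)$ that depends on a point $x\in X$, and we filter the sections by weighted jets at $x$. This gives a vector bundle on $X$ whose degree involves $q(X)$. The graded pieces are bounded in terms of $K_XL^{n-1}$ and the mean vanishing order.

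Several ideas are borrowed. Mean vanishing orders come from the theory of stability thresholds \cite{FO,BJ}, and their higher moments were studied in \cite{Z}. The induction by hypersurface sections follows Abban and Zhuang \cite{AZ1,AZ2}. Proposition \ref{frob} combines the Frobenius jets of \cite{MS} with the principle of \cite{EKL} that a very general point can be varied. Bounding a degree through a filtration by jets is the slope method (see \cite{Bo}), and the use of the Poincar\'e class is modelled on Mumford's computation on the square of a curve \cite{Mu}.

\section{Preliminaries}

Subvarieties are closed, reduced and irreducible.

\begin{definition}
Let $Y$ be a smooth projective variety of dimension $n$. Fix a countable field $\Bbbk\subset\mathbb C$ over which $Y$ and the polarizations under consideration are defined. A subvariety of $Y$ is \emph{moving} if it lies in no proper closed subset defined over $\Bbbk$. A very general point is moving, and so is any subvariety that contains a moving one.

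If $L$ is nef and big, we choose $\Bbbk$ so that a decomposition of $L$ as an ample plus an effective $\mathbb Q$-divisor is defined over it. Then $L$ is big on every moving subvariety. Hence
\[
\nu_c=\min\{L^{n-c}Z : Z\text{ moving of codimension }c\}\qquad(1\le c\le n)
\]
is a positive integer.
\end{definition}

\begin{definition}\label{defS}
A \emph{normalized valuation} on $Y$ is $\ord_E/a(E)$, where $E$ is a prime divisor over $Y$ and $a(E)$ is its log discrepancy. Let $v$ be a normalized valuation, or the minimum of finitely many. Let $A$ be very ample and put $N_k=h^0(kA)$. Then $v$ defines a filtration of $H^0(kA)$. Let $g_1\ge\dots\ge g_{N_k}$ be the values of $v$ on a basis compatible with this filtration. For $\alpha\in\{1,2\}$ we put
\[
S_{k,\alpha}(v)=\Bigl(\frac1{N_k}\sum_i(g_i/k)^\alpha\Bigr)^{1/\alpha}.
\]
\end{definition}

On any linearly independent set of sections, the $i$-th largest value of $v$ is at most $g_i$. We will also use that any two filtrations of a finite-dimensional vector space have a common compatible basis.

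\begin{theorem}[Miyaoka \cite{Mi}]\label{miy}
If $K_Y$ is pseudoeffective and $A$ is ample, then $c_1(\mathcal F)A^{n-1}\le0$ for every coherent subsheaf $\mathcal F\subset T_Y$.
\end{theorem}

In characteristic $p$, for a power $Q$ of $p$, we write $\fm^{[Q]}$ for the ideal generated by the $Q$-th powers of the elements of $\fm$.

\begin{theorem}[Hara--Yoshida]\label{hy}
Let $y\in Y$, let $\mathfrak a\ne0$ be an ideal sheaf, and let $M$ be a positive integer. Take a model of these data over a finitely generated ring $R\subset\mathbb C$. After inverting a nonzero element of $R$, the following hold over every closed point of $\operatorname{Spec}R$, where $Q$ runs through the powers of the residue characteristic.
\begin{enumerate}
\item If $\lct_y(\mathfrak a)\le1/M$, then $\mathfrak a^{\lceil Q/M\rceil}\subset\fm_y^{[Q]}$ for all $Q$.
\item If $\lct_y(\mathfrak a)>1/M$, then $\mathfrak a^{\lceil Q/M\rceil}\not\subset\fm_y^{[Q]}$ for all large $Q$.
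\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[Theorem 6.8]{HY}, the multiplier ideal of $\mathfrak a^{1/M}$ reduces to the test ideal. By \cite{BMS}, the test ideal is the increasing union of the ideals $I_Q$, where $I_Q$ is the smallest ideal with $\mathfrak a^{\lceil Q/M\rceil}\subset I_Q^{[Q]}$.
\end{proof}

\begin{theorem}[Chen--Yang {\cite[Theorem B]{CY}}]\label{cy}
Fix $r$ and $s$, and let $\widetilde G\subset\mathbb P^r$ be a general hypersurface of sufficiently large degree $m$. Then every positive-dimensional subvariety $Z\subset\widetilde G$ with $\deg Z\le sm$ is the generically transverse intersection of $\widetilde G$ with a subvariety $W\subset\mathbb P^r$ of dimension $\dim Z+1$. In particular $\deg Z=m\deg W$.
\end{theorem}

\begin{lemma}[Abban--Zhuang {\cite[Lemmas 3.5 and 3.2]{AZ2}}]\label{az}
Let $A$ be very ample on $Y$.
\begin{enumerate}
\item For every prime divisor $F\subset Y$,
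\[
\lim_{k\to\infty}\frac1{kN_k}\sum_{j\ge1}h^0(kA-jF)\le\frac{A^n}{(n+1)A^{n-1}F}.
\]
\item If $n=2$ and $v$ is a normalized valuation centred at a point $x$, then $\lim_kS_{k,1}(v)\le A^2/(3\varepsilon_x(A))$, where $\varepsilon_x$ is the Seshadri constant.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{cut}
Let $Y\subset\mathbb P^r$ have dimension $n\ge2$. Let $Z$ be a positive-dimensional moving subvariety, defined over a countable field $\Bbbk_1\supset\Bbbk$. Let $G\subset Y$ be cut out by a form whose coefficients $T=(T_1,\dots,T_M)$ are algebraically independent over $\Bbbk_1$. Then every component of $Z\cap G$ is moving in $G$ with respect to $\Bbbk(T)$.
\end{lemma}

\begin{proof}
Let $y$ be a very general point of the component. Then $\Bbbk_1(y,T)$ has transcendence degree $M+\dim Z-1$ over $\Bbbk_1$. The transcendence degree of $\Bbbk_1(y)/\Bbbk_1$ is at most $\dim Z$, and that of $\Bbbk_1(y,T)/\Bbbk_1(y)$ is at most $M-1$. So both bounds are attained. Thus $y$ is generic on $Z$ over $\Bbbk_1$, and hence generic on $Y$ over $\Bbbk$. It follows that $\Bbbk(y,T)$ has transcendence degree at least $n+M-1$ over $\Bbbk$. Therefore $y$ is generic on $G$ over $\Bbbk(T)$.
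\end{proof}

\begin{remark}\label{untwist}
By Kodaira vanishing and Riemann--Roch, there is an integer $k_1$ such that $H^0(k_1A-P)\ne0$ for all $P\in\Pic^0(Y)$. Multiplication by such a section embeds $H^0(B+P)$ in $H^0(B+k_1A)$ for any divisor $B$. It does not decrease any valuation.
\end{remark}

\section{Divisors with isolated non-klt points}

\begin{proposition}\label{frob}
Let $A$ be very ample on a smooth projective variety $Y$ of dimension $n$. Let $D=(\tau/l)\dv(s)$, where $0\ne s\in H^0(lA)$ and $\tau>0$ is real. Let $\Sigma$ be a finite set of moving points, each of which is an isolated point of the non-klt locus of $(Y,D)$. Then
\[
\tau^nA^n\ge n!\,|\Sigma|.
\]
\end{proposition}

\begin{proof}
(Step 1) For $y\in\Sigma$ put $c_y=\lct_y(s)\le\tau/l$. A divisor $E$ computing $c_y$ is a non-klt place of $D$ whose centre contains $y$. So its centre is $y$. Fix a rational number $\epsilon>0$. For a large and divisible integer $M$, put $a_y=Mc_y-1$ and $b=\epsilon M$. Then
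\[
\ord_E(s^{a_y}\fm_y^b)\ge Ma(E)-\ord_E(s)+b\ge Ma(E).
\]
Hence $\lct_y(s^{a_y}\fm_y^b)\le1/M<\lct_y(s^{a_y})$.

(Step 2) Choose a finitely generated ring $R_0\subset\Bbbk$ over which $Y$, embedded by $|A|$, has a smooth projective model $\mathcal Y$ with geometrically integral fibres. Choose a finitely generated $R_0$-algebra $R\subset\mathbb C$ over which $s$ and the points of $\Sigma$ are defined. Each $y\in\Sigma$ gives a morphism $\operatorname{Spec}R\to\mathcal Y$, which is dominant because $y$ is moving. After localizing $R$ we may assume that these morphisms are smooth, that the points are distinct in every fibre, and that Theorem \ref{hy} applies to the ideals of Step 1.

Let $\mathbb F$ be the residue field of a closed point in the image of $\operatorname{Spec}R\to\operatorname{Spec}R_0$. It is finite, of characteristic $p$ say. Let $K_0$ be the function field of $Y_{\mathbb F}$. Let $K$ be the function field of a component of the smooth scheme $\operatorname{Spec}(R\otimes_{R_0}\mathbb F)$. Each $y$ is now a $K$-point of $Y_K$, and it makes $K$ a \emph{separable} extension of $K_0$. For a large power $Q$ of $p$ and $u=\lceil Q/M\rceil$, we have on $Y_K$
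\begin{equation}\label{e1}
s^{a_yu}\notin\fm_y^{[Q]},\qquad s^{a_yu}\,\fm_y^{bu}\subset\fm_y^{[Q]}.
\end{equation}
Indeed, the first relation holds at a chosen closed point of the component, and the second holds at all of its closed points.

(Step 3) Among the products $g$ of linear forms over $K$ that vanish at $y$ and satisfy $s^{a_yu}g\notin\fm_y^{[Q]}$, let $g_y$ have the most factors. By \eqref{e1} it has fewer than $bu$ factors. By maximality, $s^{a_yu}g_y$ spans the socle of $\mathcal O_y/\fm_y^{[Q]}$. Let $h_y$ be a product of $|\Sigma|-1$ linear forms that vanishes on $\Sigma\setminus\{y\}$ but not at $y$. Multiplying $s^{a_yu}g_yh_y^{bu}$ by a power of a linear form not vanishing at $y$, we obtain
\[
s_y\in H^0(Y_K,kA),\qquad k=\bigl(l\max_y a_y+b|\Sigma|\bigr)u.
\]
Number the points as $y_1,y_2,\dots$ so that $a_{y_1}\le a_{y_2}\le\cdots$. Then $s_{y_i}$ spans the socle at $y_i$, and $s_{y_i}\in\fm_{y_j}^{[Q]}$ for $j<i$ by \eqref{e1}.

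(Step 4) Put $V=H^0(Y_{\mathbb F},kA)$, and trivialize $A$ at the generic point of $Y_{\mathbb F}$. Since $\mathbb F$ is perfect,
\[
\mathcal O_{Y_K,y}/\fm_y^{[Q]}=K_0\otimes_{K_0^Q}K=B_y\otimes_{K^Q}K,
\qquad\text{where } B_y=K_0\otimes_{K_0^Q}K^Q.
\]
The evaluation map on $V\otimes_{\mathbb F}K$ is obtained from $V\otimes_{\mathbb F}K^Q\to B_y$ by extension of scalars. Let $I_i\subset B_{y_i}$ be the image of the kernel of $V\otimes K^Q\to\bigoplus_{j<i}B_{y_j}$. By Step 3, $I_i\otimes_{K^Q}K$ contains the socle.

Let $t_1,\dots,t_n$ be a separating transcendence basis of $K_0/\mathbb F$. The socle is spanned by
\[
\prod_{j=1}^n(t_j\otimes1-1\otimes t_j)^{Q-1}=\sum_{\beta\in\{0,\dots,Q-1\}^n}t^\beta\otimes t^{(Q-1,\dots,Q-1)-\beta}.
\]
Since $K/K_0$ is separable, the second factors in this sum are linearly independent over $K^Q$. Hence $I_i$ contains every $t^\beta\otimes1$, and so $\dim_{K^Q}I_i=Q^n$. Therefore $\dim V\ge|\Sigma|Q^n$.

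As $Q\to\infty$ we have $\dim V\sim k^nA^n/n!$ and $\lim k/Q\le\tau+\epsilon|\Sigma|$. The assertion follows on letting $\epsilon\to0$.
\end{proof}

\section{An upper bound for mean vanishing orders}

Let $A$ be very ample on a smooth projective variety $Y$ of dimension $n\ge1$, and let $\alpha\in\{1,2\}$. For a reduced closed subset $Z$ of pure codimension $c\ge1$, put
\[
\sigma_\alpha(Z)=\prod_{i=c}^n\Bigl(\frac i{i+\alpha}\Bigr)^{1/\alpha}\cdot\Bigl(\frac{A^n}{c!\,A^{n-c}Z}\Bigr)^{1/c}.
\]
The product over $i$ equals $c/(n+1)$ for $\alpha=1$, and $\sqrt{c(c+1)/((n+1)(n+2))}$ for $\alpha=2$.

\begin{theorem}\label{mean}
Let $\rho>\sigma>0$, and assume that $\sigma_\alpha(Z)\le\sigma$ for every moving subvariety $Z$ with $0<\dim Z<n$. Then there is an integer $k_0$ such that $S_{k,\alpha}(v)<\rho$ for all $k\ge k_0$ and all $v$ of the following two types.
\begin{enumerate}
\item $v$ is a normalized valuation whose centre is moving and has positive dimension.
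\item $v=\min_{y\in\Sigma}v_y$, where $\Sigma$ is a nonempty finite set of moving points with $\sigma_\alpha(\Sigma)\le\sigma$, and $v_y$ is a normalized valuation with centre $y$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$. Put $\chi=((n+\alpha)/n)^{1/\alpha}$.

(A) \emph{The case in which $v$ is of type} (1).

This case is empty for $n=1$, so let $n\ge2$. Suppose that for infinitely many $k$ there is a valuation $v_k=\ord_{E_k}/a(E_k)$ of type (1) with $S_{k,\alpha}(v_k)\ge\rho$. Let $Z_k$ be its centre, and let $\pi_k:Y_k\to Y$ be a smooth birational model containing $E_k$. Embed $Y$ by $|A|$. Let $\widetilde G$ be a very general hypersurface of large degree $m$, and put $G=Y\cap\widetilde G$. We may assume that Theorem \ref{cy} applies, and that Lemma \ref{cut} and Bertini's theorem apply to the countably many data $(Y_k,E_k,Z_k)$. We write $\sigma^G_\alpha$ and $S^G_{l,\alpha}$ for the invariants of $(G,A|_G)$. For a generically transverse intersection we have
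\begin{equation}\label{e2}
\sigma_\alpha^G(W\cap G)=\chi\,\sigma_\alpha(W).
\end{equation}

We first check that $G$ satisfies the hypothesis of the theorem with $\chi\sigma$ in place of $\sigma$. Suppose that $Z\subset G$ is moving, $0<\dim Z<n-1$, and $\sigma^G_\alpha(Z)>\chi\sigma$. Then $\deg Z\le mA^n\max\{1,\sigma^{-n}\}$. So $Z=W\cap\widetilde G$ as in Theorem \ref{cy}. We may assume that $Y$ is cut out by forms of degree less than $m$. Since $\deg Z=m\deg W$, these forms vanish on $W$ by B\'ezout's theorem. Thus $W\subset Y$. Moreover $W$ is moving, because a proper closed subset of $Y$ defined over $\Bbbk$ does not contain $G$. Now \eqref{e2} gives $\sigma_\alpha(W)>\sigma$, contrary to the hypothesis.

Next we restrict $v_k$ to $G$. The divisor $G_k=\pi_k^*G$ is smooth, birational to $G$, and generically transverse to $E_k$. Also $K_{G_k/G}=K_{Y_k/Y}|_{G_k}$. So every component of $E_k\cap G_k$ has log discrepancy $a(E_k)$ over $G$. For each component of $Z_k\cap G$, choose a component of $E_k\cap G_k$ that dominates it. Let $v'_k$ be the minimum of the corresponding normalized valuations. Then
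\[
v_k(t)\le v'_k(t|_G)
\]
for every section $t$ that does not vanish on $G$. By Lemma \ref{cut} and \eqref{e2}, $v_k'$ is of type (1) on $G$ if $\dim Z_k\ge2$, and of type (2) if $\dim Z_k=1$. Fix $\rho'\in(\sigma,\rho)$. By induction there is an $l_0$, independent of $k$, such that $S^G_{l,\alpha}(v'_k)<\chi\rho'$ for $l\ge l_0$.

Let $g$ be the equation of $G$, so that $v_k(g)=0$. Choose a basis of $H^0(kA)$ compatible with both $v_k$ and $\ord_G$. Its members of order $j$ along $G$ have the form $g^jt$, and the sections $t|_G\in H^0(G,(k-jm)A)$ are linearly independent. Hence
\[
k^\alpha N_kS_{k,\alpha}(v_k)^\alpha\le(\chi\rho')^\alpha\sum_{0\le j\le k/m}(k-jm)^\alpha\,h^0(G,(k-jm)A)+O(1).
\]
The term $O(1)$ accounts for the degrees $k-jm<l_0$, which are bounded by multiplying the sections up to degree $l_0$. The sum is asymptotic to
\[
\frac{A^nk^{n+\alpha}}{(n+\alpha)(n-1)!}\sim\chi^{-\alpha}k^\alpha N_k.
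\]
So $\limsup S_{k,\alpha}(v_k)\le\rho'$, a contradiction.

(B) \emph{The case in which $v$ is of type} (2).

Let $k$ be large enough for (A) to apply, and suppose that $S=S_{k,\alpha}(v)\ge\rho$. Take an irreducible $H\in|A|$ (for $n=1$, any $H\in|A|$) disjoint from $\Sigma$. Choose a basis $(s_i)$ compatible with $v$ and with the subspaces $H^0(kA-jH)$. Write $\dv(s_i)=j_iH+D_i$ with $D_i\ge0$ and $j_i$ maximal. Put $w_i=1$ if $\alpha=1$, and $w_i=v(s_i)/(kS)$ if $\alpha=2$. For all numbers $z_i\ge0$ we then have
\begin{equation}\label{e3}
\frac1{N_k}\sum w_iz_i\le\Bigl(\frac1{N_k}\sum z_i^\alpha\Bigr)^{1/\alpha},
\end{equation}
with equality for $z_i=v(s_i)$. Put
\[
D=\frac1{\rho kN_k}\sum w_iD_i.
\]
Then $v_y(D)\ge S/\rho\ge1$ for all $y\in\Sigma$. By (A) and \eqref{e3}, $v'(D)<1$ for every $v'$ of type (1). So each $y\in\Sigma$ is an isolated non-klt point of $D$.

The divisor $D$ has the form required in Proposition \ref{frob}, with
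\[
\rho\tau=\frac1{N_k}\sum w_i\Bigl(1-\frac{j_i}k\Bigr)\le
b_k:=\Bigl(\frac1{N_k}\sum_{l=1}^k(l/k)^\alpha(N_l-N_{l-1})\Bigr)^{1/\alpha}.
\]
That proposition gives $\tau\ge1/(\chi\sigma_\alpha(\Sigma))\ge1/(\chi\sigma)$. Thus $\rho\le b_k\chi\sigma$. But $b_k$ depends only on $k$ and tends to $1/\chi$. So this is impossible for large $k$.
\end{proof}

\section{The case in which $L^n$ is arbitrary}

\begin{notation}\label{nota}
Let $X$ be a smooth projective variety of dimension $n\ge2$ with $K_X$ pseudoeffective, and let $A$ be very ample. Degrees and slopes of sheaves on $X$ are taken with respect to $A^{n-1}$. Let $f:X\to C$ be either the map to a point or a surjective morphism with connected fibres onto a smooth curve. The second case is needed only in \S5. Put $F_x=f^{-1}(f(x))$, and let $\Delta\subset X\times_CX$ be the diagonal.

The form $(a,b)\mapsto\int_Xa\,b\,A^{n-1}$ polarizes $H^1(X,\mathbb Q)$. Let $H'$ be the orthogonal complement of $f^*H^1(C,\mathbb Q)$. It corresponds to an abelian subvariety $J\subset\Pic^0(X)$ of dimension $q'=q(X)-q(C)$. Let $\cP$ be the normalized Poincar\'e bundle on $X\times J$. For large $k$, the sheaf $\cV=\pr_{J*}(\mathcal O(kA)\otimes\cP)$ is locally free of rank $N=h^0(kA)$.
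\end{notation}

\begin{lemma}\label{twist}
For large and divisible $k$ there is a morphism $\varphi:X\to J$ with $\varphi^*H^1(J,\mathbb Q)\subset H'$ such that, for $\cM=\pr_1^*\mathcal O(kA)\otimes(1\times\varphi)^*\cP$,
\[
\deg\cM|_\Delta=kA^n\Bigl(1-\frac{2q'}n\Bigr),\qquad
\deg\varphi^*\cV=-kN\Bigl(\frac{q'A^n}n+o(1)\Bigr).
\]
Every translate of $\varphi$ has the same properties.
\end{lemma}

\begin{proof}
Take a basis $\omega_1,\dots,\omega_{q'}$ of $H'^{\,1,0}$ with $\sqrt{-1}\int\omega_i\bar\omega_jA^{n-1}=\delta_{ij}$, and put
\[
\Pi=\sqrt{-1}\sum_j\bigl(\pr_1^*\omega_j\wedge\pr_2^*\bar\omega_j+\pr_2^*\omega_j\wedge\pr_1^*\bar\omega_j\bigr).
\]
Up to sign, $\Pi$ is the tensor inverse to the polarization of $H'$. So it is a rational $(1,1)$-class on $X\times X$ lying in $H'\otimes H'$. With $A_i=\pr_i^*A$ we have
\[
\Pi|_\Delta\cdot A^{n-1}=2q',\qquad \Pi^2A_1^{n-1}A_2^{n-1}=-2q'.
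\]
For divisible $k$, the class $\Pi_k=-(kA^n/n)\Pi$ is the first Chern class of a line bundle that is trivial on some $X\times\{x_0\}$. The classifying map $\varphi$ of this bundle takes values in $J$ and satisfies $(1\times\varphi)^*c_1(\cP)=\Pi_k$. This gives the inclusion and the first formula. By Grothendieck--Riemann--Roch,
\[
\deg\varphi^*\cV=\frac{k^{n-1}}{2(n-1)!}\,\Pi_k^2A_1^{n-1}A_2^{n-1}+O(k^n).
\]
Since $N\sim k^nA^n/n!$, this is the second formula. Translation changes none of the cohomology classes involved.
\end{proof}

\begin{proposition}\label{jets}
We have $K_{X/C}A^{n-1}\ge0$. Given a rational number $\eta>0$, one can attach to each general $x\in X$ a normalized valuation $v_x$ on $F_x$, with centre $x$, so that the following holds. Let $\cM$ be a line bundle on $X\times_CX$, and let $\cW\subset\pr_{2*}\cM$ be a coherent subsheaf of rank $r$. Then for $x$ in a dense open set there are linearly independent sections $s_1,\dots,s_r$ of $\cM|_{F_x\times\{x\}}$ such that
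\[
\deg\cW\le(K_{X/C}A^{n-1}+n\eta)\sum_{i=1}^rv_x(s_i)+r\deg\cM|_\Delta.
\]
\end{proposition}

\begin{proof}
Let $0=T_0\subset T_1\subset\cdots$ be the Harder--Narasimhan filtration of $T_{X/C}=\ker(df)$. Let $-w_j$ be the slope of $T_j/T_{j-1}$. Theorem \ref{miy} gives $0\le w_1<w_2<\cdots$. Since $T_X/T_{X/C}$ is a subsheaf of $f^*T_C$ of the same rank,
\begin{equation}\label{e4}
0\le\sum_j w_j\operatorname{rk}(T_j/T_{j-1})=-\deg T_{X/C}\le K_{X/C}A^{n-1}.
\end{equation}
We work on the open set where all $T_j$ are subbundles of $T_X$. Its complement has codimension at least two, so degrees are unaffected. Recall that tensor operations preserve semistability in characteristic zero.

Given $i$ and $j$, let $l$ be the largest index with $w_l\le w_i+w_j$. Then $l\ge i,j$. So the Lie bracket induces an $\mathcal O_X$-linear map $T_i\otimes T_j\to T_{X/C}/T_l$. This map is zero, because the minimal slope of the source exceeds the maximal slope of the target. Putting $u_j=w_j+\eta$, we obtain
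\begin{equation}\label{e5}
[T_i,T_j]\subset T_l,\qquad u_l<u_i+u_j.
\end{equation}

Local sections of $T_{X/C}$ act as derivations on $X\times_CX$ through the first factor, and they are linear over the second factor. Give a word $\xi_1\cdots\xi_h$ with $\xi_a\in T_{j_a}$ the weight $\sum u_{j_a}$. Let $\cW^t\subset\cW$ be the subsheaf of sections $s$ such that, in a local trivialization of $\cM$ near $\Delta$,
\[
(\xi_1\cdots\xi_hs)|_\Delta=0\quad\text{for all words of weight less than }t.
\]
The empty word has weight $0$. By the Leibniz rule, the condition does not depend on the trivialization.

The possible weights form a discrete set. Let $t$ be one of them and let $t'$ be the next. For $s\in\cW^t$ and a word of weight $t$, the Leibniz rule and \eqref{e5} show that $(\xi_1\cdots\xi_hs)|_\Delta$ is a well-defined section of $\cM|_\Delta$, which is symmetric and $\mathcal O_X$-linear in the $\xi_a$. It vanishes if some $\xi_a$ lies in $T_{j_a-1}$. We therefore have an injection
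\[
\cW^t/\cW^{t'}\hookrightarrow\cM|_\Delta\otimes\bigoplus_{\sum m_ju_j=t}\ \bigotimes_j\bigl(\operatorname{Sym}^{m_j}(T_j/T_{j-1})\bigr)^\vee.
\]
Each summand is semistable of slope $\sum m_jw_j\le t$. A section that vanishes to infinite order at a point of a smooth connected fibre is zero on that fibre. So $\cW^t=0$ for large $t$, and
\begin{equation}\label{e6}
\deg\cW\le\sum_tt\operatorname{rk}(\cW^t/\cW^{t'})+r\deg\cM|_\Delta.
\end{equation}

Near a general point $x$, choose a frame $\xi_1,\dots,\xi_m$ of $T_{X/C}$ adapted to the filtration. Composing the flows of these fields gives analytic coordinates $z_1,\dots,z_m$ on $F_x$ at $x$ such that $\partial_z^\beta g(0)=(\xi_1^{\beta_1}\cdots\xi_m^{\beta_m}g)(x)$ for every function $g$. Let $v'_x$ be the monomial valuation in which $z_a$ has the weight of $\xi_a$. The weights are positive and rational, so $v'_x$ is divisorial; it does not change if the $z_a$ are replaced by algebraic functions that agree with them to high order. Its log discrepancy $a$ is the sum of the weights. By \eqref{e4}, $a\le K_{X/C}A^{n-1}+n\eta$. Put $v_x=v'_x/a$.

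For general $x$, the fibres of the $\cW^t$ at $x$ are subspaces of $H^0(\cM|_{F_x\times\{x\}})$, and $v'_x\ge t$ on the fibre of $\cW^t$. Choosing a basis compatible with these subspaces, we deduce the assertion from \eqref{e6}.
\end{proof}

\begin{proposition}\label{abs}
Assume that $\limsup_kS_{k,1}(v)\le\sigma$ for every normalized valuation $v$ centred at a very general point of $X$. Then
\[
\sigma\,K_XA^{n-1}\ge\frac{A^n}n\,(q(X)-n).
\]
\end{proposition}

\begin{proof}
Let $C$ be a point, so that $q'=q(X)$. Apply Proposition \ref{jets} to the bundle $\cM$ of Lemma \ref{twist} and to $\cW=\pr_{2*}\cM=\varphi^*\cV$. A single very general point $x$ serves for all $k$. By Remark \ref{untwist}, $\sum v_x(s_i)\le(\sigma+o(1))kN$. Dividing by $kN$ and letting $k\to\infty$, we get
\[
-\frac{q(X)A^n}n\le\sigma(K_XA^{n-1}+n\eta)+A^n-\frac{2q(X)A^n}n.
\]
Now let $\eta\to0$.
\end{proof}

\begin{theorem}\label{general}
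Let $(X,L)$ be a quasi-polarized manifold with $K_X$ pseudoeffective. Put $d=L^n$ and
\[
\gamma=\min_{1\le c\le n}\frac1c\bigl(c!\,\nu_c\,d^{\,c-1}\bigr)^{1/c}.
\]
Then $\gamma\ge\min\{1,d/e\}$, and
\[
K_XL^{n-1}\ge\frac{n+1}n\,\gamma\,(q(X)-n).
\]
\end{theorem}

\begin{proof}
Let $H$ be ample and let $\epsilon>0$ be rational. Take $l$ such that $A=l(L+\epsilon H)$ is very ample. A moving subvariety $Z$ of codimension $c$ satisfies $A^{n-c}Z\ge l^{n-c}\nu_c$. By Theorem \ref{mean}(2) with $|\Sigma|=1$, Proposition \ref{abs} applies with
\[
\sigma=l\max_{1\le c\le n}\frac c{n+1}\Bigl(\frac{(L+\epsilon H)^n}{c!\,\nu_c}\Bigr)^{1/c}.
\]
Dividing by $l^n$ and letting $\epsilon\to0$ gives the second inequality. Since $c!\ge e(c/e)^c$, the $c$-th term in the definition of $\gamma$ is at least $(d/e)^{1-1/c}$. This gives the first.
\end{proof}

Main Theorem 2 follows, because $K_XL^{n-1}\ge0$ settles the case $q(X)\le n$.

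\section{The case in which $L^n\ge8$}

For $L^n\ge8$, Theorem \ref{general} will give Conjecture A unless $\nu_1=1$. We treat this exception first.

\begin{lemma}\label{pencil}
Assume that $L^n\ge2$ and $\nu_1=1$. After replacing $X$ by a smooth birational model and $L$ by its pull-back, there is a morphism $f:X\to C$ with connected fibres onto a smooth curve whose general fibre $F$ satisfies $L^{n-1}F=1$.
\end{lemma}

\begin{proof}
Let $Z$ be a moving prime divisor with $L^{n-1}Z=1$. It is not defined over $\overline\Bbbk$. So it lies on a curve in the Hilbert scheme whose general point is a prime divisor. Let $C$ be the normalization of this curve, and let $\mathcal Z\to C$ be the family. The morphism $\mathcal Z\to X$ is generically finite and surjective.

If it is not birational, then two distinct members pass through a very general point. Their intersection has a moving component, so $Z^2L^{n-2}\ge1$. This contradicts the Hodge index inequality $(L^n)(Z^2L^{n-2})\le(ZL^{n-1})^2=1$. Hence we can take a resolution of $\mathcal Z$.
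\end{proof}

\begin{proposition}\label{rel}
Let $(X,L)$ be a quasi-polarized manifold with $K_X$ pseudoeffective. Let $f:X\to C$ be a morphism with connected fibres onto a smooth curve whose general fibre $F$ satisfies $L^{n-1}F=1$. Put $\beta=\max_{1\le c\le n-1}\sqrt{c(c+1)}/(c!)^{1/c}$. Then $K_{X/C}L^{n-1}\ge0$, and
\[
K_{X/C}L^{n-1}\ge\frac{n+1}n\cdot\frac{L^n}{\sqrt2\,\beta}\,\bigl(q(X)-g(C)-n+1\bigr).
\]
\end{proposition}

\begin{proof}
We use Notation \ref{nota} with $A=l(L+\epsilon H)$ as before. The first assertion follows from Proposition \ref{jets} as $\epsilon\to0$. So we may assume that $q'>0$.

(Step 1) \emph{Subsheaves on $C\times J$.} For large $k$, the sheaf $\cE=(f\times1)_*(\mathcal O(kA)\otimes\cP)$ is locally free and commutes with base change. We choose general points $c_1,c_2,\ldots\in C$ one after another. For $j\ge0$ put
\[
D_j=c_1+\dots+c_j,\qquad\cV_j=\pr_{J*}\cE(-D_j),\qquad
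\cE_j=\operatorname{Im}\bigl((\pr_J^*\cV_j)(D_j)\to\cE\bigr).
\]
Thus $\cV_0=\cV$. Let $n_j$ and $r_j$ be the ranks of $\cV_j$ and $\cE_j$. Since $c_{j+1}$ is general, there is an exact sequence
\begin{equation}\label{e7}
0\to\cV_{j+1}\to\cV_j\to\cE_j|_{\{c_{j+1}\}\times J}\to0.
\end{equation}
So $r_j=n_j-n_{j+1}$, and this number is positive as long as $n_j>0$. Hence $\sum r_j=N$. Put $B=\sum_{j\ge1}n_j=\sum_jjr_j$.

For general $P\in J$, the bundle $\cE_j(-D_j)|_{C\times\{P\}}$ is generated by $n_j$ linearly independent sections. Its degree is therefore at least $n_j-r_j=n_{j+1}$. It follows that
\begin{equation}\label{e8}
\sum_j\deg\cE_j|_{C\times\{P\}}\ge\sum_j(n_{j+1}+jr_j)=2B.
\end{equation}

(Step 2) \emph{Their degrees on $X$.} Let $\varphi$ be a general translate of the map of Lemma \ref{twist}. Put $\psi=(f,\varphi):X\to C\times J$, and restrict the corresponding bundle $\cM$ to $X\times_CX$. Then $\psi^*\cE=\pr_{2*}\cM$. Let $\cW_j$ be the image of $\psi^*\cE_j$ in this sheaf.

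The map $(x,P)\mapsto(f(x),\varphi(x)+P)$ from $X\times J$ to $C\times J$ is flat. So, for a general translate, $\psi$ maps the complement of a set of codimension at least two into the locus where the $\cE_j$ are locally free. It also maps a general point into the locus where they are subbundles of $\cE$. Hence $\cW_j$ has rank $r_j$, and $c_1(\cW_j)=\psi^*c_1(\cE_j)$.

The K\"unneth component of $c_1(\cE_j)$ in $H^1(C)\otimes H^1(J)$ contributes nothing to $\deg\cW_j$, because $\varphi^*H^1(J)\subset H'$ is orthogonal to $f^*H^1(C)$. The other two components are given by \eqref{e7} and \eqref{e8}. Thus
\begin{equation}\label{e9}
\sum_j\deg\cW_j\ge2B\,A^{n-1}F+\deg\varphi^*\cV.
\end{equation}

(Step 3) \emph{Numerical estimates.} Choose a very general fibre $F$ and a very general point $x\in F$, suitable for all $k$ and $j$ in Proposition \ref{jets}. Take $k_1$ as in Remark \ref{untwist} for both $X$ and $F$. Put $N'=h^0(F,(k+k_1)A)$. Then $r_j\le N'$, and $N/N'\sim kA^n/(nA^{n-1}F)$.

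For $1\le i\le N'$ let $h_i$ be the number of indices $j$ with $r_j\ge i$. Then $\sum h_i=N$, and
\begin{equation}\label{e10}
\frac{N^2}{N'}\le\sum_ih_i^2=\sum_{j,j'}\min\{r_j,r_{j'}\}\le\sum_j(2j+1)r_j=2B+N.
\end{equation}
For general $P$ we have $n_j=h^0(kA+P-f^*D_j)\le h^0((k+k_1)A-jF)$. So Lemma \ref{az}(1) gives
\begin{equation}\label{e11}
2B+N\le\Bigl(\frac{2n}{n+1}+o(1)\Bigr)\frac{N^2}{N'}.
\end{equation}

The divisor $L|_F$ is nef and big, so every moving subvariety of $F$ has $L$-degree at least one. By Theorem \ref{mean}(2) on $F$, we have $\limsup_kS_{k,2}(v_x)\le\sigma$, where
\[
\sigma=l\max_{1\le c\le n-1}\sqrt{\frac{c(c+1)}{n(n+1)}}\,\Bigl(\frac{(L+\epsilon H)^{n-1}F}{c!}\Bigr)^{1/c}.
\]
Let $g_1\ge\dots\ge g_{N'}$ be the values of $v_x$ on a compatible basis of $H^0(F,(k+k_1)A)$. Proposition \ref{jets} attaches $r_j$ sections to $\cW_j$. By Remark \ref{untwist}, the sum of their values is at most $g_1+\dots+g_{r_j}$. By the Cauchy--Schwarz inequality, \eqref{e10} and \eqref{e11}, the total over all $j$ is at most
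\[
\sum_ig_ih_i\le\Bigl(\sigma\sqrt{\frac{2n}{n+1}}+o(1)\Bigr)kN.
\]

(Step 4) Add the inequalities of Proposition \ref{jets} for all the $\cW_j$, and compare the result with \eqref{e9}. By \eqref{e10}, $2B\,A^{n-1}F\ge(A^n/n-o(1))kN$. Dividing by $kN$ and using Lemma \ref{twist}, we obtain in the limit
\[
\frac{A^n}n-\frac{q'A^n}n\le\sigma\sqrt{\frac{2n}{n+1}}\,(K_{X/C}A^{n-1}+n\eta)+A^n-\frac{2q'A^n}n.
\]
Let $\eta\to0$, divide by $l^n$, and let $\epsilon\to0$. Then $\sigma/l\to\beta/\sqrt{n(n+1)}$, and the assertion follows.
\end{proof}

\begin{theorem}\label{eight}
Let $(X,L)$ be a quasi-polarized manifold with $K_X$ pseudoeffective and $L^n\ge8$. Then $K_XL^{n-1}\ge2(q(X)-n)$ and $g(L)\ge q(X)+3(n-1)$.
\end{theorem}

\begin{proof}
The second inequality follows from the first and the definition of $g(L)$. For the first we may assume that $q(X)>n$.

(1) \emph{The case in which $\nu_1\ge2$.} For $c\ge2$ we have $c!\,8^{c-1}\ge(2c)^c$. Indeed, equality holds for $c=2$, and passing from $c$ to $c+1$ multiplies the ratio of the two sides by $4/(1+1/c)^c>1$. So $\gamma\ge2$, and Theorem \ref{general} applies.

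(2) \emph{The case in which $\nu_1=1$.} Take $f:X\to C$ as in Lemma \ref{pencil}. The change of model preserves $L^n$, $K_XL^{n-1}$, $q(X)$ and the pseudoeffectivity of $K_X$. Since $c!>((c+1)/e)^c$, we have $\beta<e$. Hence $2\sqrt2\,\beta<8\le L^n$. By Proposition \ref{rel},
\[
K_XL^{n-1}=K_{X/C}L^{n-1}+2g(C)-2\ge2(q(X)-g(C)-n+1)+2g(C)-2,
\]
and the right-hand side is $2(q(X)-n)$.
\end{proof}

\begin{remark}\label{sharp}
Let $F$ be the $(n-1)$-st symmetric product of a curve of genus $n$. Let $L_F$ be the ample divisor of cycles that contain a fixed point, so that $L_F^{n-1}=1$. On $X=C\times F$ with $g(C)\ge2$, let $L$ be the sum of $a\ge1$ fibres and the pull-back of $L_F$. Then $L^n=na$, while $K_XL^{n-1}-2q(X)$ is independent of $g(C)$. So no lower bound on $L^n$ allows a coefficient larger than $2$ in Theorem \ref{eight}.
\end{remark}

\section{Low dimensional cases and the remaining problem}

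\begin{theorem}\label{low}
Let $(X,L)$ be a quasi-polarized manifold with $K_X$ pseudoeffective. Then $K_XL^{n-1}\ge2(q(X)-n)$ in each of the following cases:
\begin{enumerate}
\item $n=3$ and $L^3\ge5$;
\item $n=2$ and $L^2\ge2$;
\item $n=2$ and $h^0(L)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We argue as in Theorem \ref{eight}. If $\nu_1\ge2$, then $\gamma\ge\sqrt{10}/2>3/2$, which suffices in Theorem \ref{general}. If $\nu_1=1$, then $\beta=\sqrt3$, and the coefficient in Proposition \ref{rel} is at least $20/(3\sqrt6)>2$.

(2) Suppose first that $\nu_1\ge2$. Let $\Gamma$ be a curve of multiplicity $m\ge1$ at a very general point $x$. We claim that $L\Gamma\ge4m/3$. This is clear for $m=1$. For $m\ge2$, the pointed curve $(\Gamma,x)$ moves in a nontrivial family, so $\Gamma^2\ge m(m-1)+1$ by \cite[Lemma 1]{Xu}. If $3L\Gamma\le4m-1$, then the Hodge index theorem gives $18(m^2-m+1)\le(4m-1)^2$. This says $2m^2-10m+17\le0$, which is impossible.

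Hence $\varepsilon_x(A)\ge4l/3$ for $A=l(L+\epsilon H)$. By Lemma \ref{az}(2), Proposition \ref{abs} applies with $\sigma=A^2/(4l)$. Letting $\epsilon\to0$ gives $K_XL\ge2(q(X)-2)$.

Suppose next that $\nu_1=1$, and take $f$ as in Lemma \ref{pencil}. Since $q(X)\le g(C)+g(F)$, it is enough to show that $K_{X/C}L\ge2g(F)-2$. As $K_{X/C}L\ge0$, we may assume that $g(F)\ge2$. Let $P\le K_{X/C}$ be the pull-back of the relative canonical divisor of the relatively minimal model. It is nef by Arakelov's theorem. The class $P-(2g(F)-2)L$ is orthogonal to $F$, so its square is not positive. Therefore $K_{X/C}L\ge PL\ge(g(F)-1)L^2\ge2g(F)-2$.

(3) By (2) we may assume that $L^2=1$. For effective $L$ one knows that $g(L)\ge q(X)$ (see \cite[\S0]{Fk1}). So $K_XL=2g(L)-3\ge2q(X)-3$.
\end{proof}

\begin{remark}
Conjecture A remains open for varieties of general type with $L^n\le7$, apart from the cases in Theorem \ref{low}. For $L^n=1$ a further idea is needed. Counting jets shows that the valuation $v=\ord_x/n$ satisfies $\lim_kS_{k,1}(v)\ge(A^n)^{1/n}/(n+1)$. So Proposition \ref{abs} cannot give a coefficient larger than $(n+1)/n$ when $L^n=1$.
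\end{remark}

\begin{thebibliography}{MPP}

\bibitem[AZ1]{AZ1} H. Abban and Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022).

\bibitem[AZ2]{AZ2} H. Abban and Z. Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023); arXiv:2101.09246.

\bibitem[BMS]{BMS} M. Blickle, M. Musta\c t\u a and K. E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008).

\bibitem[BJ]{BJ} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020).

\bibitem[Bo]{Bo} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001).

\bibitem[CY]{CY} N. Chen and D. Yang, \emph{Subvarieties of low degree on general hypersurfaces}, arXiv:2510.11865.

\bibitem[EKL]{EKL} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995).

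\bibitem[FO]{FO} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018).

\bibitem[Fj]{Fj} T. Fujita, \emph{Classification theories of polarized varieties}, London Math. Soc. Lecture Note Ser. \textbf{155}, 1990.

\bibitem[Fk1]{Fk1} Y. Fukuma, \emph{A lower bound for $K_XL$ of quasi-polarized surfaces $(X,L)$ with non-negative Kodaira dimension}, arXiv:alg-geom/9607013.

\bibitem[Fk2]{Fk2} Y. Fukuma, \emph{On sectional genus of quasi-polarized 3-folds}, Trans. Amer. Math. Soc. \textbf{351} (1999), 363--377.

\bibitem[HY]{HY} N. Hara and K. Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003).

\bibitem[MPP]{MPP} M. Mendes Lopes, R. Pardini and G. P. Pirola, \emph{Brill--Noether loci for divisors on irregular varieties}, arXiv:1112.6357.

\bibitem[Mi]{Mi} Y. Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987).

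\bibitem[Mu]{Mu} D. Mumford, \emph{A remark on Mordell's conjecture}, Amer. J. Math. \textbf{87} (1965).

\bibitem[MS]{MS} M. Musta\c t\u a and K. Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014).

\bibitem[Xu]{Xu} G. Xu, \emph{Ample line bundles on smooth surfaces}, J. Reine Angew. Math. \textbf{469} (1995).

\bibitem[Z]{Z} K. Zhang, \emph{Valuative invariants with higher moments}, J. Geom. Anal. \textbf{32} (2022).

\end{thebibliography}

\end{document}
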